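\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{On the propagation of monostable fronts in slowly varying media\\ without the KPP condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-scale motion of monostable fronts in media that vary slowly in space and time, without the KPP condition. The dimension is arbitrary, and the diffusion is either local, with a periodic microstructure, or nonlocal. The rescaled logarithm of the solution converges to the unique solution of a free boundary problem for a Hamilton--Jacobi equation. The reaction enters this problem only through the linear dispersion relation and the minimal wave speed. This extends the geometric optics theory of Freidlin and of Evans and Souganidis to fronts that may be pulled in some places and pushed in others. As an application, we find the limit of the minimal speed in periodic media of large period, and we exhibit a regime in which it exceeds both the pulled and the pushed prediction.
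\end{abstract}

\section{Introduction}

Since the work of Fisher \cite{Fi} and Kolmogorov et al.\ \cite{KPP}, the basic model for the invasion of an unstable state has been
\[
w_t=w_{xx}+f(w),\qquad f(0)=f(1)=0,\quad f'(0)>0>f'(1),\quad f>0\ \text{in }(0,1).
\]
Compactly supported data spread at the minimal traveling wave speed $c^*\ge 2\sqrt{f'(0)}$, see \cite{AW}. If equality holds, the speed is \emph{linearly selected} and the front is \emph{pulled}. Otherwise the speed is \emph{nonlinearly selected} and the front is \emph{pushed}. The KPP condition $f(w)\le f'(0)w$ implies linear selection but is not necessary for it. For instance, $f=w(1-w)(1+\alpha w)$ with $\alpha\ge0$ satisfies it only when $\alpha\le1$, whereas by \cite{HR}
\begin{equation}\label{HR}
c^*=2\quad\text{for }\alpha\le2,\qquad c^*=\sqrt{2/\alpha}+\sqrt{\alpha/2}\quad\text{for }\alpha>2 .
\end{equation}

For a single wave, the selection mechanism is well understood. Lucia, Muratov and Novaga \cite{LMN} gave a variational criterion. Wu, Xiao and Zhou \cite{WXZ1,WXZ2} showed, for local and nonlocal diffusion, that the threshold between the two regimes can be read from the decay of the minimal wave. For periodic media we refer to \cite{EO,Guo,Ha}.

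When the habitat changes along the way, no single wave persists, and the front may be pulled in one region and pushed in the next. The selection problem then asks for the law of motion of the front. For media varying on a large scale $1/\ep$, two laws are known.
\begin{itemize}
\item Under the KPP condition, $-\ep\log w$ converges after rescaling to the solution of
\begin{equation}\label{VI}
\min\{I,\ I_t+H(t,x,\nabla I)\}=0,
\end{equation}
where $H$ is the dispersion relation of the linearized equation. This theory is due to Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}, and to Majda and Souganidis \cite{MS} in the presence of a periodic microstructure. See \cite{LWY} for a recent survey.
\item Bistable fronts move with normal velocity equal to the local wave speed \cite{BBS,BS}. A law of this kind was obtained by Barles, Georgelin and Souganidis \cite{BGS} for a class of monostable equations from combustion, and by Alfaro and Giletti \cite{AG2} for monostable periodic media with no slow variation.
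\end{itemize}
Neither law holds for general monostable reactions. The first ignores the nonlinear speed $c^*$. The second ignores the exponentially small tail, which can grow in a favorable region far ahead of the front. Corollary \ref{cor:HR} below gives an example in which both laws predict a wrong speed. A competition between a nonlinear speed and a tail-driven speed has been analyzed for homogeneous Lotka--Volterra systems \cite{GL,LLL}. To our knowledge, however, no general law of motion has been established.

In this paper we find this law and prove it. We then apply it to the speed selection problem in periodic media of large period.

\subsection{Main results on the geometric optics limit}

Let $\Omega=(0,\infty)\times\R^N$ and write $z=(t,x)$. We consider the reaction-diffusion equation
\begin{equation}\label{RD}
w_t=\ep\dv\big(A(z,\tfrac x\ep)\nabla w\big)+q(z,\tfrac x\ep)\cdot\nabla w+\tfrac1\ep f(z,\tfrac x\ep,w)
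\end{equation}
and the nonlocal diffusion equation
\begin{equation}\label{NL}
w_t=\frac1\ep\Big(\int_{\R^N}J(y)\,w(t,x-\ep y)\,dy-w+f(z,w)\Big).
\end{equation}
The functions $A(z,y)$, $q(z,y)$ and $f(z,y,w)$ are defined for $z\in\R^{1+N}$, $y\in\R^N$ and $w\in[0,1]$. They are $\Z^N$-periodic in $y$, smooth, and bounded together with each of their derivatives. In \eqref{NL}, $f$ does not depend on $y$. For some $\kappa>0$ we assume:
\begin{itemize}
\item[(A1)] (monostable condition) $f(z,y,0)=f(z,y,1)=0$ and $f(z,y,w)\ge\kappa w(1-w)$.
\item[(A2)] (local diffusion) $A$ is symmetric, $A\ge\kappa\,\mathrm{Id}$, $\dv_yq=0$ and $\int_{[0,1]^N}q\,dy=0$.
\item[(A3)] (nonlocal diffusion) $J\ge0$ is continuous, even and compactly supported, with $J(0)>0$ and $\int J=1$.
\end{itemize}
Let $w^\ep$ be the solution with a continuous initial datum $0\le w_0^\ep\le1$, and put $I^\ep=-\ep\log w^\ep$.
\begin{itemize}
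\item[(A4)] (initial data) The function $I_0(x):=\liminf_{\ep\to0,\,x'\to x}I^\ep(0,x')$ is not identically $+\infty$. It is the lower semicontinuous envelope of $\bar I_0(x):=\limsup_{\ep\to0,\,x'\to x}I^\ep(0,x')$.
\end{itemize}
This covers any fixed datum $w_0\not\equiv0$, for which $I_0=0$ on $\supp w_0$ and $I_0=+\infty$ elsewhere. It also covers $w_0^\ep=e^{-I_0/\ep}$ with $I_0\ge0$ continuous.

Fixing the slow variable $z$ gives the \emph{frozen equation}
\begin{equation}\label{frozen}
v_\tau=\cL_zv+f(z,y,v),
\end{equation}
where $\cL_zv=\dv_y(A(z,y)\nabla v)+q(z,y)\cdot\nabla v$ or $\cL_zv=J*v-v$. Put $r(z,y)=f_w(z,y,0)$. For $p\in\R^N$, let $H(z,p)$ be the principal eigenvalue defined by
\begin{equation}\label{eig}
(\cL_z+r)\big(e^{-p\cdot y}\chi\big)=H(z,p)\,e^{-p\cdot y}\chi,\qquad \chi>0\ \text{periodic}.
\end{equation}
In the nonlocal case, $\chi=1$ and $H=\int J(y)e^{p\cdot y}dy-1+r(z)$. For a unit vector $e$, let $c^*(z,e)$ be the minimal speed of fronts of \eqref{frozen} in the direction $e$. It is bounded below by the linear speed:
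\begin{equation}\label{c0}
c^*(z,e)\ge c_0(z,e):=\min_{\lambda>0}H(z,\lambda e)/\lambda .
\end{equation}
We set $F(z,p)=|p|\,c^*(z,p/|p|)$ and $F(z,0)=0$.

The limit problem is formally the following. Let $c$ be the normal velocity of the free boundary $\partial\{I>0\}$, and let $e$ be its unit normal pointing into $\{I>0\}$. Then
\begin{equation}\label{FB}
\begin{cases}
I_t+H(z,\nabla I)=0&\text{in }\{I>0\},\\
c=c^*(z,e),\quad\text{or}\quad c>c^*(z,e)\ \text{and}\ |\nabla I|=\lambda^-(c)&\text{on }\partial\{I>0\},
\end{cases}
\end{equation}
where $\lambda^-(c)$ is the smaller root of $H(z,\lambda e)=c\lambda$. The boundary condition mirrors the classification of waves by their decay rates: a front exceeds the minimal speed only when it carries the slowly decaying tail. We understand \eqref{FB} in the following sense, with smooth test functions $\phi$.

\begin{definition}\label{def}
A lower semicontinuous $V:\Omega\to[0,\infty]$ is a \emph{super-solution} of \eqref{FB} if, at each finite local minimum of $V-\phi$,
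\[
\phi_t+H(z,\nabla\phi)\ge0\ \text{ if }V(z)>0,\qquad
\phi_t+\max\{H,F\}(z,\nabla\phi)\ge0\ \text{ if }V(z)=0 .
\]
An upper semicontinuous $U:\Omega\to[0,\infty)$ is a \emph{sub-solution} if
\begin{itemize}
\item[(a)] $\phi_t+H(z,\nabla\phi)\le0$ at each local maximum of $U-\phi$ where $U>0$;
\item[(b)] $\phi_t+F(z,\nabla\phi)\le0$ at each local minimum of the restriction of $\phi$ to $\supp U$, the closure of $\{U>0\}$ in $\Omega$.
\end{itemize}
A \emph{solution} is a function that is both. The initial value of any of these functions is defined by $U(0,x):=\liminf_{\Omega\ni z\to(0,x)}U(z)$.
\end{definition}

\begin{theorem}\label{th:main}
Assume (A1)--(A4). Then \eqref{FB} has exactly one solution $I$ with $I(0,\cdot)=I_0$, and
\[
-\ep\log w^\ep\to I\quad\text{locally uniformly in }\Omega\text{ as }\ep\to0 .
\]
The arrival time $\cT(x):=\inf\{t>0:I(t,x)=0\}$ is finite and Lipschitz continuous. Moreover, $w^\ep\to0$ locally uniformly in $\{0<t<\cT(x)\}$, and $w^\ep\to1$ locally uniformly in $\{t>\cT(x)\}$.
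\end{theorem}

No assumption is made on where the frozen fronts are pulled, pushed or at the threshold, and $F$ need not be convex in $p$. A first consequence is that the linear conjecture on large scales only needs to be checked locally.

\begin{corollary}\label{cor:lin}
If $c^*(z,e)=c_0(z,e)$ for all $z$ and $e$, then $I$ is a viscosity solution of \eqref{VI}, and it coincides with the limit obtained for the KPP reaction $rw(1-w)$.
\end{corollary}

Our second result is a formula for $I$. Let $L(z,b)=\sup_p\{p\cdot b-H(z,p)\}$. We call an absolutely continuous pair $(\gamma,h):[0,t]\to\R^N\times[0,\infty)$ an \emph{admissible path} if, for almost every $s$,
\begin{equation}\label{adm}
\begin{cases}
h'(s)=L(s,\gamma(s),\gamma'(s))&\text{when }h(s)>0,\\
\gamma'(s)\cdot e\le c^*(s,\gamma(s),e)\ \text{ for all unit vectors }e&\text{when }h(s)=0 .
\end{cases}
\end{equation}
One may think of a lineage living at density $e^{-h/\ep}$. In the tail it follows the linearized dynamics. At densities of order one it can travel with the nonlinear front at no cost.

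\begin{theorem}\label{th:formula}
Assume (A1)--(A4), and that $F$ is convex in $p$. Then
\[
I(t,x)=\min\big\{h(t):\ (\gamma,h)\text{ admissible},\ \gamma(t)=x,\ h(0)\ge I_0(\gamma(0))\big\}.
\]
\end{theorem}

\begin{remark}
The function $F$ is convex if $N=1$, and in \eqref{NL} if $J$ is radial. It is also convex for \eqref{RD} without microstructure. In that case $F=c(z)\sqrt{p\cdot A(z)p}$, where $c(z)$ is the minimal speed of $v_\tau=v_{yy}+f(z,v)$ on the line.
\end{remark}

\subsection{Main results on slowly oscillating media}

Next, let $f(x,w)$ satisfy (A1) and be $1$-periodic in $x$. Let $c^*_\ep$ be the minimal speed of rightward pulsating fronts of
\begin{equation}\label{slow}
w_t=w_{xx}+f(\ep x,w),\qquad x\in\R .
\end{equation}
The large-period limit of the speed is known for KPP reactions \cite{HFR,HNR} and for bistable ones \cite{DHL}. We determine it in the general monostable case.

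Put $r(x)=f_w(x,0)$, and let $c(x)\ge2\sqrt{r(x)}$ be the minimal speed of the equation frozen at $x$. As we check in Section 5, there is a unique $E>\max r$ for which
\[
\Psi(x):=\int_0^x\frac{E-2r}{2\sqrt{E-r}}
\]
is $1$-periodic. The speeds predicted by the two classical laws are
\[
c_{\rm lin}:=E\Big(\int_0^1\sqrt{E-r}\Big)^{-1},\qquad c_{\rm geo}:=\Big(\int_0^1\frac{dx}{c(x)}\Big)^{-1}.
\]
The first is the limit of the linear speeds \cite{HNR}. The second is the mean speed of a front moving with velocity $c(x)$. Here \eqref{adm} reads $h'=\gamma'^2/4-r(\gamma)$ when $h>0$, and $|\gamma'|\le c(\gamma)$ when $h=0$. A \emph{loop} is an admissible path on some interval $[0,T]$ such that $h(T)=h(0)$ and $n:=\gamma(T)-\gamma(0)$ is a positive integer. Its speed is $n/T$.

\begin{theorem}\label{th:slow}
As $\ep\to0$, $c_\ep^*$ converges to the supremum $c_\infty$ of the speeds of all loops. One has $c_\infty\ge\max\{c_{\rm lin},c_{\rm geo}\}$, and the following hold.
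\begin{itemize}
\item[(1)] If $c(x)\le E/\sqrt{E-r(x)}$ for all $x$, then $c_\infty=c_{\rm lin}$. This is the case if all frozen fronts are pulled.
\item[(2)] If $c(x)\ge\mu/\sqrt{\mu-r(x)}$ for all $x$ and some $\mu>\max r$, then $c_\infty=c_{\rm geo}$.
\item[(3)] If the frozen front is pushed at one global minimum point of $\Psi$, then $c_\infty>c_{\rm lin}$.
\end{itemize}
\end{theorem}

For the example \eqref{HR}, a third regime appears between the two classical ones.

\begin{corollary}\label{cor:HR}
Let $f=r(x)w(1-w)(1+\alpha w)$, with $r>0$ smooth, $1$-periodic and nonconstant. There are $2<\alpha_1\le\alpha_2$ such that
\[
c_\infty=c_{\rm lin}\ \text{ for }0\le\alpha\le2,\qquad c_\infty>c_{\rm lin}>c_{\rm geo}\ \text{ for }2<\alpha<\alpha_1,\qquad c_\infty=c_{\rm geo}\ \text{ for }\alpha\ge\alpha_2 .
\]
\end{corollary}

\begin{remark}
We use the half-relaxed limits of Barles and Perthame \cite{BP}, the perturbed test functions of Evans \cite{Ev}, and the arguments of \cite{ES,MS} away from the free boundary. Condition (b) follows the geometric approach of \cite{BS}. On the epigraph of $I$, the boundary condition resembles the flux-limited conditions of \cite{IM,BC}, which \cite{LNY} applied to KPP equations in shifting media. Comparing sets after a dilation by a ball is a standard device for free boundary problems, see \cite{Kim}. The main new points are the derivation of the boundary condition and the comparison principle for the coupled problem \eqref{FB}.
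\end{remark}

Section 2 studies the frozen equation and constructs the super-solution behind the boundary condition. Section 3 shows that the half-relaxed limits of $I^\ep$ are a sub- and a super-solution of \eqref{FB}. Section 4 proves the comparison principle, Theorems \ref{th:main} and \ref{th:formula}, and Corollary \ref{cor:lin}. Section 5 treats slowly oscillating media.

\section{The frozen equation}

We always assume (A1)--(A3), and we decrease $\kappa$ when necessary. For $w>1$ we set $f=f_w(z,y,1)(w-1)$. Note that $r\ge\kappa$ and $f_w(z,y,1)\le-\kappa$.

\subsection{Preliminary}

A \emph{front} of \eqref{frozen} is a solution $\Phi(y\cdot e-c\tau,y)$ such that $\Phi(\xi,y)$ is nonincreasing in $\xi$ and periodic in $y$, with $\Phi(-\infty,\cdot)=1$ and $\Phi(+\infty,\cdot)=0$ uniformly. In the nonlocal case $\Phi$ depends only on $\xi$. We fix the step function $g(\xi)=\frac12\min\{1,(-\xi)_+\}$ and recall the following facts.

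\begin{proposition}\label{prop:known}
Fix $z$ and $e$.
\begin{itemize}
\item[(1)] A front exists if and only if $c\ge c^*(z,e)$, and \eqref{c0} holds. Fronts are smooth and satisfy $\Phi_\xi<0$.
\item[(2)] The solution of \eqref{frozen} with $v(0,y)=g(y\cdot e)$ satisfies $\inf_{y\cdot e\le c\tau}v(\tau,y)\to1$ as $\tau\to\infty$, for every $c<c^*(z,e)$.
\end{itemize}
\end{proposition}

For local diffusion, see \cite{BH,We2} and the summary in \cite[Section 2.1]{AG1}; the bound \eqref{c0} is in \cite{Ha}. For nonlocal diffusion the problem is one-dimensional, with the marginal $J_e$ of $J$ as its kernel, and (1) is in \cite{CDM}. By \cite[Theorem 6.2]{We1}, statement (2) then holds for every $c$ below Weinberger's spreading speed. That speed is at least $c^*$, because above it his recursion converges to a nontrivial monotone super-solution, which yields a front by \cite[Theorem 5]{Ya}.

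In the next two lemmas, the constants $C$ are independent of $z$, $e$ and $p$.

\begin{lemma}\label{lem:H}
The function $H$ is convex in $p$, and
\begin{equation}\label{Hprop}
H(z,p)\ge\kappa(1+|p|^2),\qquad H(z',p)\le e^{C|z-z'|}H(z,p).
\end{equation}
Moreover, $H\le C(1+|p|^2)$ in the local case, and $\kappa e^{\kappa|p|}\le H\le Ce^{C|p|}$ in the nonlocal case.
\end{lemma}

\begin{proof}
In the nonlocal case, all claims follow from $H=\int J(y)(\cosh(p\cdot y)-1)\,dy+r(z)$.

In the local case, let $\psi=e^{-p\cdot y}\chi$. The field $b=\nabla\log\psi$ is periodic with mean $-p$, and $H=\dv(Ab)+b\cdot Ab+q\cdot b+r$. Averaging over a cell and using (A2) gives the lower bound.

By the maximum principle, $H(z,p)\le k$ whenever $(\cL_z+r)\tilde\psi\le k\tilde\psi$ for some $\tilde\psi>0$ with $e^{p\cdot y}\tilde\psi$ periodic. The choice $\tilde\psi=e^{-p\cdot y}$ gives the upper bound. A weighted geometric mean of two eigenfunctions gives convexity. Finally, the Harnack and Schauder estimates on balls of radius $(1+|p|)^{-1}$ give $|D^j\psi|\le C(1+|p|)^j\psi$ for $j=1,2$. Using $\tilde\psi=\psi$ at the point $z'$, we get $H(z',p)\le H(z,p)+C|z-z'|(1+|p|^2)$. Together with the lower bound, this proves \eqref{Hprop}.
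\end{proof}

\begin{lemma}\label{lem:F}
We have $\kappa\le c^*\le C$, and $c^*$ is Lipschitz continuous in $(z,e)$. Consequently, for some $C_0$,
\begin{equation}\label{Fprop}
|F(z,p)-F(z,p')|\le C_0|p-p'|,\qquad F(z',p)\le e^{C_0|z-z'|}F(z,p).
\end{equation}
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{c0} and \eqref{Hprop}. The upper bound follows from Proposition \ref{prop:known}(2), since $\min\{1,e^{-y\cdot e+C\tau}\}$ is a super-solution. Let $\Phi$ be a front with speed $c=c^*(z,e)$.

\medskip\noindent\textbf{Step 1:} In the local case, we show that
\begin{equation}\label{steep}
|D\Phi|+|D^2\Phi|+\Phi(1-\Phi)\le C|\Phi_\xi| .
\end{equation}
Let $v=\Phi(y\cdot e-c\tau,y)$. Each of $v$, $1-v$ and $v_\tau$ is a positive solution of a linear parabolic equation with bounded smooth coefficients. Each is invariant under $(\tau,y)\mapsto(\tau+k\cdot e/c,\,y+k)$ for $k\in\Z^N$. This invariance removes the time lag in the parabolic Harnack inequality. Hence each of the three functions has comparable values at any two points a bounded distance apart. By the Schauder estimates, the space-time derivatives of $v$ of orders one and two are bounded by $Cv(1-v)$.

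It remains to bound $v(1-v)$ by $Cv_\tau$, and it suffices to do so for $y\in[0,1]^N$. Take $0\le\zeta\in C_c^\infty(\R^N)$ with $\sum_k\zeta(\cdot+k)=1$. Then $\sum_k(\cL_z^*\zeta)(\cdot+k)=\cL_z^*1=0$, so
\[
\int\zeta f(z,y,v)\,dy=\int\zeta v_\tau\,dy-\int_{[0,1]^N}\sum_k\big(v(\tau,y+k)-v(\tau,y)\big)(\cL_z^*\zeta)(y+k)\,dy .
\]
Since $v(\tau,y+k)=v(\tau-k\cdot e/c,y)$, the right side is at most $Cv_\tau$, evaluated at any point of the unit cell. By (A1), the left side is at least $v(1-v)/C$ at the same point. This proves \eqref{steep}.

\medskip\noindent\textbf{Step 2:} In the nonlocal case, let $\supp J\subset B_R$ and $u=-\Phi'$. We show that
\begin{equation}\label{steepNL}
\Phi(1-\Phi)(\xi)+\sup_{|\eta|\le R}u(\xi+\eta)\le Cu(\xi).
\end{equation}
The profile satisfies $cu=J_e*\Phi-\Phi+f(z,\Phi)$. Differentiating gives $-cu'\ge J_e*u-Cu$. Since $J_e$ is bounded below near $0$, uniformly in $e$, there is $\delta>0$ such that
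\[
u(\xi)\ge C^{-1}\int_\xi^{\xi+1}J_e*u\ge \delta\int_{\xi-\delta}^{\xi+\delta}u .
\]
Iterating this finitely many times, we get $\Phi(\xi-2R)-\Phi(\xi+2R)\le Cu(\xi)$. The profile equation at $\xi$ now gives $f(z,\Phi(\xi))\le Cu(\xi)$. The same equation at $\xi+\eta$ then gives $u(\xi+\eta)\le Cu(\xi)$. This proves \eqref{steepNL}.

\medskip\noindent\textbf{Step 3:} Let $d=|z-z'|+|e-e'|$ and $\tilde v=\Phi(y\cdot e'-c'\tau,y)$. We have $|f(z',y,w)-f(z,y,w)|\le Cd\,w(1-w)$. Hence \eqref{steep} or \eqref{steepNL} yields
\[
\tilde v_\tau-\cL_{z'}\tilde v-f(z',y,\tilde v)\ge(c'-c-Cd)\,|\Phi_\xi| .
\]
Take $c'=c+Cd$. A time shift of the super-solution $\tilde v$ lies above $g(y\cdot e')$ at $\tau=0$, so $c^*(z',e')\le c+Cd$ by Proposition \ref{prop:known}(2). Exchanging $(z,e)$ and $(z',e')$ finishes the proof.
\end{proof}

We enlarge $C_0$ so that \eqref{Hprop} also holds with $C=C_0$.

\subsection{Construction of the super-solution}

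The next proposition replaces the KPP condition. We add to the minimal front a small tail whose exponent lies between the two characteristic roots. This idea goes back to the study of pushed fronts \cite{Ro}, and a related one is used in \cite{WXZ2}. We need no information on the decay of the minimal front itself.

\begin{proposition}\label{prop:super}
Let $\omega+\max\{H,F\}(z,p)<0$ and $B>0$. Let $v^T$ solve \eqref{frozen} for $\tau>-T$, with
\[
v^T(-T,y)=\min\{1,Be^{\omega T-p\cdot y}\}.
\]
Then $v^T(0,\cdot)\to0$ locally uniformly as $T\to\infty$.
\end{proposition}

\begin{proof}
Write $H=H(z,p)$, and let $\chi$ be as in \eqref{eig} with $\min\chi=1$.

If $p=0$, take $\eta>0$ with $\omega+H+\eta<0$. On $[-T,0]$, the function $Be^{\omega T}e^{(H+\eta)(\tau+T)}\chi$ is $O(e^{(\omega+H+\eta)T})$. It is therefore a super-solution there when $T$ is large, and the claim follows.

Now let $p=\lambda e$ with $\lambda>0$, and write $c^*=c^*(z,e)$. Choose $c$ with
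\[
\max\{c^*,H/\lambda\}<c<-\omega/\lambda .
\]
Let $\Phi$ be a front with speed $c^*$. Let $\psi(\xi,y)>0$ be smooth and periodic in $y$, with $\psi=1$ for $\xi\le0$ and $\psi=e^{-\lambda\xi}\chi(y)$ for $\xi\ge1$. For $0<\eta\le1$, put $\bar W=\Phi+\eta\psi$. Evaluating these functions at $\xi=y\cdot e-c\tau$, we have
\[
\mathcal N:=(\partial_\tau-\cL_z)\bar W-f(\bar W)=(c-c^*)|\Phi_\xi|+\eta(\partial_\tau-\cL_z)\psi-\big[f(\Phi+\eta\psi)-f(\Phi)\big].
\]
We choose first $R$ large and then $\eta$ small.
\begin{itemize}
\item For $\xi\ge R$, we have $(\partial_\tau-\cL_z)\psi=(\lambda c-H+r)\psi$, while the bracket is at most $(r+C(\Phi+\psi))\eta\psi$. Since $\lambda c>H$, we get $\mathcal N\ge0$.
\item For $\xi\le-R$, we have $(\partial_\tau-\cL_z)\psi=0$. The bracket is nonpositive because $f_w<0$ near and above $w=1$.
\item For $|\xi|\le R$, the first term is bounded below by a positive constant, and the others are $O(\eta)$.
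\end{itemize}
Thus $\bar W$ is a super-solution. It exceeds $1$ near $\xi=-\infty$, so $\bar W\ge\min\{1,\eta'e^{-\lambda\xi}\}$ for some $\eta'>0$. By comparison, there is $\xi_0$ independent of $T$ such that
\[
v^T(0,y)\le\bar W\big(y\cdot e+(-\omega/\lambda-c)T-\xi_0,\ y\big).
\]
The right side tends to $0$ locally uniformly.
\end{proof}

\section{Passage to the limit}

In this section we also assume (A4). For $z\in\Omega$ we set
\[
U(z)=\limsup_{\ep\to0,\ z'\to z}I^\ep(z'),\qquad V(z)=\liminf_{\ep\to0,\ z'\to z}I^\ep(z').
\]
Clearly $0\le V\le U$.

\subsection{Preliminary}

\begin{lemma}\label{lem:init}
The function $U$ is finite in $\Omega$, and $U(0,\cdot)\le I_0\le V(0,\cdot)$.
\end{lemma}

\begin{proof}
Let $0<a<I_0(x_0)$. There is $\psi\in C_c^\infty(\R^N)$ with $\psi(x_0)=a$ and $0\le\psi\le I^\ep(0,\cdot)$ for small $\ep$. Since $f\le Cw$, the function $e^{-(\psi-C't)/\ep}$ is a super-solution for some $C'$ independent of $\ep$. Hence $V(0,x_0)\ge a$.

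In the variables $(\tau,y)=z/\ep$, the solution becomes a nonnegative super-solution $v$ of the equation without reaction. For each $R$ there is $m_R\in(0,1)$, independent of $\ep\le1$, such that
\[
\inf_{B_1(y')}v(\tau',\cdot)\ge m_R\inf_{B_1(y)}v(\tau,\cdot)\qquad\text{if }1\le\tau'-\tau\le2,\ |y'-y|\le2R .
\]
In the local case this is the standard lower bound for the fundamental solution. In the nonlocal case it follows from $v(\tau+s,\cdot)\ge e^{-s}\frac{s^j}{j!}J^{*j}*v(\tau,\cdot)$ with $j$ large. Applying the inequality $\lfloor t/\ep\rfloor$ times along a segment, we obtain
\[
U(t,x)\le\bar I_0(x')+t\,|\log m_R|\qquad\text{if }|x-x'|<Rt .
\]
The remaining claims now follow from (A4).
\end{proof}

Given $\ep_n\to0$ and $z_n=(t_n,x_n)\to z_0\in\Omega$, we write $x_n/\ep_n=k_n+y_n$ with $k_n\in\Z^N$ and $y_n\in[0,1)^N$. We then set
\begin{equation}\label{blow}
v_n(\tau,y)=w^{\ep_n}\big(t_n+\ep_n\tau,\ \ep_n(k_n+y)\big),\qquad m_n=w^{\ep_n}(z_n)=v_n(0,y_n).
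\end{equation}

\begin{lemma}\label{lem:blow}
Let $0\le v\le1$ be a continuous solution on $[-T,0]\times\R^N$ of the equation frozen at $z_0$. If $(v_n-v)_+\to0$ locally uniformly at $\tau=-T$, then the same is true at $\tau=0$. The analogous statement holds for $(v-v_n)_+$.
\end{lemma}

\begin{proof}
In the local case, parabolic estimates show that $(v_n)$ is precompact for locally uniform convergence, and that its limits solve the frozen equation. The comparison principle then applies. In the nonlocal case, the function $d_n(\tau)=\sup_ye^{-|y|}(v_n-v)_+$ satisfies $d_n(\tau)\le d_n(-T)+C\int_{-T}^\tau d_n+o(1)$, and Gronwall's lemma applies. The other sign is treated in the same way.
\end{proof}

Write either equation as $\ep w_t-\cL^\ep w=f$. Let $\phi$ be smooth, let $(\omega,p)=(\phi_t,\nabla\phi)(z_0)$, and let $\chi$ be the eigenfunction \eqref{eig} at $(z_0,p)$. For $\psi_n=e^{-\phi/\ep_n}\chi(x/\ep_n)$, a direct computation gives
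\[
\frac{(\ep_n\partial_t-\cL^{\ep_n})\psi_n}{\psi_n}(z_n)=-\omega-H(z_0,p)+r(z_0,y_n)+o(1).
\]
Suppose that $z_n$ maximizes $w^{\ep_n}/\psi_n$ over a fixed neighborhood of $z_0$. Then a multiple of $\psi_n$ touches $w^{\ep_n}$ from above at $z_n$, so
\begin{equation}\label{touch}
\omega+H(z_0,p)\ge r(z_0,y_n)-\frac{f(z_n,y_n,m_n)}{m_n}+o(1).
\end{equation}
At a minimum the inequality is reversed. The right side tends to $0$ if $m_n\to0$.

\subsection{Derivation of the free boundary problem}

\begin{proposition}\label{prop:V}
The function $V$ is a super-solution of \eqref{FB}.
\end{proposition}

\begin{proof}
Let $V-\phi$ have a finite local minimum at $z_0$, which we may assume to be strict. There are $\ep_n\to0$ and $z_n\to z_0$ such that $z_n$ maximizes $w^{\ep_n}/\psi_n$ over a fixed neighborhood, and $I^{\ep_n}(z_n)\to V(z_0)$. If $V(z_0)>0$, then $m_n\to0$, and \eqref{touch} gives $\omega+H(z_0,p)\ge0$.

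Let $V(z_0)=0$, and suppose that $\omega+\max\{H,F\}(z_0,p)<0$. Since $m_n\le1$, the maximum property gives a constant $B$ such that, on each compact set and for large $n$,
\[
v_n(\tau,y)\le\min\{1,Be^{-\omega\tau-p\cdot y}\}.
\]
By Lemma \ref{lem:blow}, $\limsup_nm_n\le\max_{[0,1]^N}v^T(0,\cdot)$ for every $T$. Proposition \ref{prop:super} shows that $m_n\to0$ in this case too. Then \eqref{touch} gives $\omega+H(z_0,p)\ge0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:U}
The function $U$ is a sub-solution of \eqref{FB}, and $w^\ep\to1$ locally uniformly in $\Omega\setminus\supp U$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Let $U-\phi$ have a strict local maximum at $z_0$, with $U(z_0)>0$. There are minimum points $z_n\to z_0$ of $w^{\ep_n}/\psi_n$ with $m_n\to0$. The reverse of \eqref{touch} gives condition (a).

\medskip\noindent\textbf{Step 2:} Let $U=0$ on a closed ball around $z_0$, so that $I^\ep\to0$ uniformly there. Take any $\ep_n\to0$ and $z_n'\to z_0$. Put $\phi_n=|z-z_n'|^2$, and let $z_n$ maximize $I^{\ep_n}-\phi_n$ over the ball. Then $z_n\to z_0$ and $w^{\ep_n}(z_n')\ge m_n$. A multiple of $e^{-\phi_n/\ep_n}$ touches $w^{\ep_n}$ from below at $z_n$, and $D\phi_n(z_n)\to0$. Hence
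\[
\kappa(1-m_n)\le f(z_n,y_n,m_n)/m_n\le o(1),
\]
and $w^{\ep_n}(z_n')\to1$. This proves the convergence to $1$.

\medskip\noindent\textbf{Step 3:} We prove (b). We may assume that $z_0$ is the only minimum point of $\phi$ on $\mathcal B\cap\supp U$, where $\mathcal B\subset\Omega$ is a closed ball around $z_0$. Since $z_0\in\supp U$, there are $\ep_n\to0$ and $z_n'\to z_0$ with $w^{\ep_n}(z_n')\le\frac12$. Let $z_n$ minimize $\phi$ over $\mathcal B\cap\{w^{\ep_n}\le\frac12\}$. By Step 2, every limit point of $(z_n)$ belongs to $\supp U$. Since $\phi(z_n)\le\phi(z_n')$, it follows that $z_n\to z_0$.

In the notation \eqref{blow}, we have $m_n\le\frac12$. For each $\eta>0$, on each compact set and for large $n$, minimality gives
\begin{equation}\label{half}
v_n(\tau,y)>\tfrac12\qquad\text{whenever }\omega\tau+p\cdot(y-y_n)\le-\eta .
\end{equation}
Suppose that $\omega+F(z_0,p)>0$. If $p=0$, then $\omega>0$, so $v_n(-1,\cdot)>\frac12$ on each compact set for large $n$. Lemma \ref{lem:blow} and (A1) give $\liminf m_n>\frac12$, a contradiction.

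If $p\ne0$, put $e=p/|p|$ and $c=-\omega/|p|<c^*(z_0,e)$. Given $T>0$, choose $k\in\Z^N$ with $-2\le k\cdot e+cT+\sqrt N\le-1$. By \eqref{half}, $v_n(-T,y)\ge g((y-k)\cdot e)$ on each compact set for large $n$. Let $v$ be the solution in Proposition \ref{prop:known}(2). By Lemma \ref{lem:blow},
\[
\liminf_nm_n\ge\inf\big\{v(T,y):\ y\cdot e\le cT+2\sqrt N+2\big\}.
\]
The right side tends to $1$ as $T\to\infty$, which is again a contradiction.
\end{proof}

\section{The limit problem}

In Sections 4.1 and 4.2, $U$ and $V$ denote an arbitrary sub-solution and super-solution of \eqref{FB}. Our aim is the following comparison principle.

\begin{proposition}\label{prop:comp}
If $U(0,\cdot)\le V(0,\cdot)$, then $U\le V$ in $\Omega$.
\end{proposition}

The usual doubling of variables does not apply directly. At a maximum of $U-V$ one may have $U>0=V$, and there the inequalities $\phi_t+H\le0\le\phi_t+F$ are compatible. Instead, we examine a first contact between the graphs and follow a characteristic of $V$ backward in time.

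\subsection{Preliminary}

\begin{lemma}\label{lem:line}
Let $u\ge0$ be finite and upper semicontinuous near the segment from $z$ to $z+s(1,b)$, where $s>0$ and $b\in\R^N$. Suppose that $\phi_t+b\cdot\nabla\phi\le\ell$ at every local maximum of $u-\phi$ where $u>0$. Then $u(z+s(1,b))\le(u(z)+s\ell)_+$.
\end{lemma}

\begin{proof}
Take $z=0$. If the claim fails, then $u(s,sb)>0$ and $u(s,sb)-s\ell'>u(0)$ for some $\ell'>\ell$. Put
\[
\phi=\ell't+\eta^{-1}\big(|x-tb|^2+\theta(t-s)\big),
\]
where $\theta$ is smooth and nondecreasing, and vanishes exactly on $(-\infty,0]$. Let $z_\eta$ maximize $u-\phi$ over the part $\{t\ge0\}$ of a compact neighborhood of the segment. The maximum is at least $u(s,sb)-s\ell'>u(0)$. As $\eta\to0$, the points $z_\eta$ therefore approach the segment and stay away from $0$, so they are local maxima.

Moreover, $u(z_\eta)\ge u(s,sb)+\ell'(t_\eta-s)$. This affine function of $t_\eta$ is positive at $0$ and at $s$, so $u(z_\eta)>0$ for small $\eta$. But $\phi_t+b\cdot\nabla\phi\ge\ell'>\ell$, a contradiction.
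\end{proof}

For a sub-solution $U$ we may take $\ell=\sup_zL(z,b)$. By \eqref{Hprop}, $L(z,b)\le-\kappa/2$ when $|b|\le\kappa$. Hence
\begin{equation}\label{cone}
U(t',x')\le\big(U(t,x)-\tfrac\kappa2(t'-t)\big)_+\qquad\text{if }0\le t<t',\ |x'-x|<\kappa(t'-t).
\end{equation}
The case $t=0$ follows by taking a sequence that realizes $U(0,x)$.

To construct characteristics of $V$, we use the viability theorem with the time direction reversed.

\begin{proposition}[{\cite[Chapter 4, Theorem 2.10]{CLSW}}]\label{prop:viab}
Let $\mathcal E\subset\R^d$ be closed. Let $S$ be a bounded set-valued map on $\R^d$ with closed graph and nonempty convex values. Suppose that, for every $X\in\mathcal E$ and every proximal normal $\nu$ to $\mathcal E$ at $X$, there is $\zeta\in S(X)$ with $\nu\cdot\zeta\ge0$. Then every point of $\mathcal E$ is the endpoint $X(0)$ of a Lipschitz curve $X:(-\infty,0]\to\mathcal E$ with $X'\in S(X)$ almost everywhere.
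\end{proposition}

We call $G(z,p)$ a \emph{convex majorant} if it is continuous, convex in $p$, and $F\le G\le2C_0|p|$. By \eqref{Fprop}, each unit vector $e$ gives a convex majorant
\[
G_e(z,p)=F(z,e)(p\cdot e)_++C_0\dist\big(p,[0,\infty)e\big),
\]
which equals $F$ on the ray $[0,\infty)e$. Given a convex majorant $G$, we put $H_h=H$ for $h>0$ and $H_h=\max\{H,G\}$ for $h\le0$. We also set
\[
\Lambda=1+2C_0+\sup_{z,\,|p|\le1}H(z,p),
\]
which does not depend on $G$.

\begin{lemma}\label{lem:curve}
Let $G$ be a convex majorant, and let $z_0\in\Omega$ with $V(z_0)<\infty$. There is a Lipschitz curve $(z(\sigma),h(\sigma))=(t(\sigma),x(\sigma),h(\sigma))$, $\sigma\in[\sigma_0,0]$, ending at $(z_0,V(z_0))$, with the following properties. One has $t(\sigma_0)=0$, $\ 0<t(\sigma)<t_0$ on $(\sigma_0,0)$, and $V(z(\sigma))\le h(\sigma)$ on $[\sigma_0,0]$. Almost everywhere,
\begin{equation}\label{incl}
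t'\ge0,\qquad\Lambda t'+h'=1,\qquad p\cdot x'-h'\le H_h(z,p)\,t'\quad\text{for all }p\in\R^N .
\end{equation}
In particular, $t'+|x'|\le1$, and $h+|x|+\Lambda t$ is nondecreasing in $\sigma$.
\end{lemma}

\begin{proof}
Taking $|p|\le1$ in \eqref{incl} gives $|x'|\le h'+(\Lambda-1)t'=1-t'$, which proves the last sentence.

For $X=(t,x,h)$ with $t>0$, let $S(X)$ be the set of vectors $(t',x',h')$ that satisfy \eqref{incl}. These sets are convex, contain $(0,0,1)$, and lie in a fixed closed ball centered at $0$. For $t\le0$, let $S(X)$ be that ball. Since $H_h(z,p)$ is upper semicontinuous in $(z,h)$, the map $S$ has closed graph. Let $\mathcal E$ be the union of $\{t\le0\}$ and the epigraph of $V$.

We check the hypothesis of Proposition \ref{prop:viab}. It is trivial where $t\le0$. Where $t>0$, a proximal normal has the form $\nu=(\omega,p,-\mu)$ with $\mu\ge0$. If $\mu=0$, take $\zeta=(0,0,1)$. Otherwise normalize $\mu=1$. Then $h=V(z)$, and a quadratic function with gradient $(\omega,p)$ touches $V$ from below at $z$. Thus $\omega+H_h(z,p)\ge0$. Let $b$ be a subgradient at $p$ of the convex function $H_h(z,\cdot)$, and let $\ell=p\cdot b-H_h(z,p)$. Then $\ell\ge-H(z,0)>-\Lambda$, the vector $\zeta=(1,b,\ell)/(\Lambda+\ell)$ belongs to $S(X)$, and $\nu\cdot\zeta\ge0$.

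We obtain a curve in $\mathcal E$ ending at $(z_0,V(z_0))$. Going backward, $\Lambda t+h$ is positive and decreases at unit rate as long as $t>0$. Hence $t$ first reaches $0$ at a finite $\sigma_0$. The inequality $V\le h$ persists at $\sigma_0$ by the definition of $V(0,\cdot)$.

Finally, suppose that $t=t_0$ on some interval $[\sigma,0]$ with $\sigma<0$. Then \eqref{incl} forces $x'=0$ and $h'=1$ there. This gives $V(z_0)\le h(\sigma)<V(z_0)$, which is absurd.
\end{proof}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\textbf{Step 1:} We make $U$ strict by a change of time. Fix $M>0$. Put $K=C_0+2$ and $\vartheta(t)=t+\delta e^{Kt}$, with $\delta>0$ small. The function $\tilde U(t,x)=U(\vartheta(t),x)$ is a sub-solution in $\{\vartheta(t)>0\}$ for the Hamiltonians
\[
\tilde H=\vartheta'(t)H(\vartheta(t),x,p),\qquad\tilde F=\vartheta'(t)F(\vartheta(t),x,p).
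\]
For small $d>0$ we have $(1+Kd)e^{-C_0d}\ge1+d$. Define $\beta>1$ by $\beta^3=1+\delta e^{-K}$. By \eqref{Hprop} and \eqref{Fprop}, if $\delta$ is small, then $\tilde H\ge\beta^3H$ and $\tilde F\ge\beta^3F$ for $-1\le t\le M/\Lambda+1$.

Choose $0<\rho<\min\{\frac12,\frac{\kappa\delta}2\}$ with $e^{2C_0\rho}\le\beta$ and $\vartheta(-2\rho)\ge\delta/2$. Whenever $0\le t_0\le M/\Lambda$ and $|z-z_0|\le2\rho$, we then have
\begin{equation}\label{strict}
H(z,\cdot)\le\beta H(z_0,\cdot),\qquad\tilde H(z,\cdot)\ge\beta^2H(z_0,\cdot),
\end{equation}
and the same inequalities hold for $F$ and $\tilde F$.

Call $(z,z')$ a \emph{contact pair} if $z=(t,x)$ with $t\ge0$, and
\[
|z-z'|\le\rho,\qquad z'\in\supp\tilde U,\qquad V(z)\le\tilde U(z'),\qquad V(z)+|x|+\Lambda t\le M .
\]
By semicontinuity, contact pairs form a compact set. We claim that it is empty. Otherwise, take a pair $(z_0,z_1)$ with $t_0$ minimal, and put $a=V(z_0)$. Since $z_1\in\supp\tilde U$ and $\tilde U(z_1)\ge a$,
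\begin{equation}\label{star}
\text{there is no }\eta>0\text{ such that }\tilde U\le(a-\eta)_+\text{ near }z_1 .
\end{equation}
If $t_0=0$, then $U(0,x_0)\le a$, $\ \vartheta(t_1)\ge\delta/2$ and $|x_1-x_0|<\kappa\delta/2$. Then \eqref{cone} contradicts \eqref{star}. Hence $t_0>0$.

Write $z_1-z_0=(\omega,p)$, and choose a unit vector $e$ with $p=|p|e$. Let $(z(\sigma),h(\sigma))$ be the curve of Lemma \ref{lem:curve} for $G=G_e$. Along it, $V+|x|+\Lambda t\le M$. For $\sigma<0$ we write
\[
z_0-z(\sigma)=s(1,b),\qquad 0<s\le|\sigma| .
\]

\medskip\noindent\textbf{Step 2:} We show that $h(\sigma)>0$ for all $\sigma<0$ close to $0$. Suppose instead that $h(\sigma)=0$ along a sequence $\sigma\uparrow0$. Then $a=0$ and $V(z(\sigma))=0$. By the minimality of $t_0$,
\begin{equation}\label{far}
\dist(z(\sigma),\supp\tilde U)>\rho
\end{equation}
along this sequence. In the limit, $\dist(z_0,\supp\tilde U)=|z_1-z_0|=\rho$. So $\frac12|z-z_0|^2$ attains its minimum over $\supp\tilde U$ at $z_1$. Condition (b) gives $\omega+\beta^2F(z_0,p)\le0$. Since $(\omega,p)\ne0$, it follows that
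\[
m:=-\omega-\beta F(z_0,p)>0 .
\]

By \eqref{c0}, there is $\lambda>0$ with $H(z_0,\lambda e)\le\lambda F(z_0,e)$. Also $G_e(z,\lambda e)=\lambda F(z,e)$. Hence $H_h(z,\lambda e)\le\beta\lambda F(z_0,e)$ near $z_0$, whether or not $h$ vanishes. We integrate \eqref{incl} over $[\sigma,0]$, with $\lambda e$ in place of $p$. Since $h(\sigma)=h(0)=0$, we get
\[
b\cdot e\le\beta F(z_0,e),\qquad|z(\sigma)-z_0|\le|\sigma|=\Lambda s .
\]
Therefore
\[
|z(\sigma)-z_1|^2=\rho^2+2s(\omega+p\cdot b)+|z(\sigma)-z_0|^2\le\rho^2-2ms+\Lambda^2s^2 .
\]
For small $s$ this contradicts \eqref{far}.

\medskip\noindent\textbf{Step 3:} We produce an earlier contact pair. Fix $\sigma\in(-\rho,0)$ with $h>0$ on $[\sigma,0)$, and put
\[
\ell=\sup_{p'}\{p'\cdot b-\beta H(z_0,p')\}.
\]
Integrating \eqref{incl} and using \eqref{strict}, we get $h(\sigma)+s\ell\le a$.

Let $z_2=z_1-s(1,b)$. The segment from $z_2$ to $z_1$ lies in the open ball $B_{2\rho}(z_0)$. In this ball, $\tilde U$ satisfies the hypothesis of Lemma \ref{lem:line} with the above $\ell$, by \eqref{strict}. Suppose that $\tilde U(z_2)<h(\sigma)$. Then $\tilde U\le h(\sigma)-\eta$ near $z_2$ for some $\eta>0$. Applying Lemma \ref{lem:line} to parallel segments gives $\tilde U\le(a-\eta)_+$ near $z_1$, contrary to \eqref{star}.

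Thus $\tilde U(z_2)\ge h(\sigma)>0$. Since $h(\sigma)\ge V(z(\sigma))$ and $|z(\sigma)-z_2|=|z_0-z_1|$, the pair $(z(\sigma),z_2)$ is a contact pair. This contradicts the minimality of $t_0$, so there are no contact pairs.

In particular, taking $z'=z$ shows that $\tilde U\le V$ wherever $V+|x|+\Lambda t\le M$. Here $M$ is arbitrary, $\delta$ is arbitrarily small, and $U$ is nonincreasing in time by \eqref{cone}. Hence
\begin{equation}\label{delay}
U(t',x)\le V(t,x)\qquad\text{for all }t'>t>0 .
\end{equation}

\medskip\noindent\textbf{Step 4:} We remove the delay in \eqref{delay}. Let $z_0\in\Omega$ be any point with $V(z_0)<\infty$. Take a curve from Lemma \ref{lem:curve}, and define $s$ and $b$ as before. Put $\Theta(b)=1+|b|^2$ in the local case and $\Theta(b)=1+|b|\log(2+|b|)$ in the nonlocal case.

By Lemma \ref{lem:H}, $H_h$ is bounded by $H^\sharp(p):=C(1+|p|^2)$ or $H^\sharp(p):=Ce^{C|p|}$, respectively. Integrating \eqref{incl} gives $s(p\cdot b-H^\sharp(p))\le|\sigma|$ for all $p$. Hence $s\Theta(b)\le C|\sigma|$. The lower bounds in Lemma \ref{lem:H} give $\sup_zL(z,2b)\le C\Theta(b)$. We apply Lemma \ref{lem:line} to the segment from $(t_0-s/2,x(\sigma))$ to $z_0$, and then use \eqref{delay}:
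\[
U(z_0)\le U(t_0-s/2,x(\sigma))+C|\sigma|\le V(z(\sigma))+C|\sigma|\le h(\sigma)+C|\sigma| .
\]
Letting $\sigma\uparrow0$ gives $U(z_0)\le V(z_0)$.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:formula}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $U$ and $V$ be the half-relaxed limits of Section 3. By Lemma \ref{lem:init} and Propositions \ref{prop:V}, \ref{prop:U} and \ref{prop:comp}, we have $U=V=:I$. So $I$ is a solution with initial value $I_0$, and $I^\ep\to I$ locally uniformly. Uniqueness also follows from Proposition \ref{prop:comp}.

By \eqref{cone}, $\cT$ is finite and $\kappa^{-1}$-Lipschitz, and $I=0$ on the open set $\{t>\cT(x)\}$. There $w^\ep\to1$ by Proposition \ref{prop:U}. On $\{0<t<\cT(x)\}$ we have $I>0$, so $w^\ep\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lin}]
If $c^*=c_0$, then $F\le H$, and Definition \ref{def} gives the viscosity inequalities for \eqref{VI}. The reaction $rw(1-w)$ has the same $H$, and its minimal speed is $c_0$. It therefore leads to the same problem \eqref{FB}.
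\end{proof}

For the next proof we recall the Skorokhod reflection. Given $h_0\ge0$ and an integrable function $\ell$, the function
\begin{equation}\label{refl}
\hat h(s)=\max\Big\{h_0+\int_0^s\ell,\ \max_{0\le s'\le s}\int_{s'}^s\ell\Big\}
\end{equation}
is nonnegative and absolutely continuous. Almost everywhere, $\hat h'=\ell$ on $\{\hat h>0\}$ and $\ell\le0$ on $\{\hat h=0\}$. Moreover, by \eqref{c0},
\begin{equation}\label{Lneg}
L(z,b)\le0\quad\Longrightarrow\quad b\cdot e\le c^*(z,e)\ \text{ for all unit vectors }e .
\end{equation}
So $(\gamma,\hat h)$ is admissible when $\ell=L(s,\gamma,\gamma')$.

\begin{proof}[Proof of Theorem \ref{th:formula}]
\textbf{Step 1:} Let $(\gamma,h)$ be admissible with $h(0)\ge I_0(\gamma(0))$. Extend it to all later times by keeping $\gamma$ constant and using \eqref{refl}. Define $V(s,\gamma(s))=h(s)$, and $V=+\infty$ off this curve. For smooth $\phi$, the derivative of $\phi(s,\gamma(s))-h(s)$ is at most $\phi_t+H(z,\nabla\phi)$ almost everywhere on $\{h>0\}$, and at most $\phi_t+F(z,\nabla\phi)$ almost everywhere on $\{h=0\}$. If $V-\phi$ has a local minimum at $(s_1,\gamma(s_1))$, this derivative has nonnegative mean over $[s,s_1]$ for $s<s_1$ close to $s_1$. Hence $V$ is a super-solution. Proposition \ref{prop:comp} gives $I(s,\gamma(s))\le h(s)$.

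\medskip\noindent\textbf{Step 2:} Conversely, apply Lemma \ref{lem:curve} to $V=I$ and $G=F$ at a point $z_0$. Taking $|p|=j$ in \eqref{incl} gives $|x'|\le1/j+C_jt'$ for every $j\ge1$. Hence $x(\sigma)=\gamma(t(\sigma))$ for an absolutely continuous $\gamma$ on $[0,t_0]$.

The function $t(\cdot)$ is Lipschitz and nondecreasing. So almost every $s$ equals $t(\sigma)$ for exactly one $\sigma$, and at this $\sigma$ we have \eqref{incl}, $t'>0$, $x'=\gamma'(s)t'$, and $h'=0$ if $h=0$. Let $Z=\{t(\sigma):h(\sigma)=0\}$. For almost every $s\in Z$, \eqref{incl} gives $p\cdot\gamma'\le\max\{H,F\}(s,\gamma,p)$ for all $p$. Choosing $p=\lambda e$, with $\lambda$ optimal in \eqref{c0}, yields $\gamma'\cdot e\le c^*(s,\gamma,e)$.

Put $\ell=L(s,\gamma,\gamma')$ outside $Z$, and $\ell=0$ on $Z$. By \eqref{incl}, $\ell(t(\sigma))\,t'(\sigma)\le h'(\sigma)$ almost everywhere. Since $\ell$ is bounded below, it is integrable. Define $\hat h$ by \eqref{refl} with $h_0=h(\sigma_0)\ge I_0(\gamma(0))$. Since $h\ge0$, we have $\hat h(t(\sigma))\le h(\sigma)$. Thus $\hat h=0$ on $Z$ and $\hat h(t_0)\le I(z_0)$. Using \eqref{Lneg} on $\{\hat h=0\}\setminus Z$, we see that $(\gamma,\hat h)$ is admissible. With Step 1, this proves the formula and shows that the minimum is attained.
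\end{proof}

\section{Speed selection in slowly oscillating media}

\subsection{Preliminary}

The hyperbolic scaling preserves speeds and turns \eqref{slow} into $w_t=\ep w_{xx}+\ep^{-1}f(x,w)$. Theorems \ref{th:main} and \ref{th:formula} apply with $H=p^2+r(x)$ and $F=c(x)|p|$. For fixed $\ep$ the equation is $1$-periodic, so Proposition \ref{prop:known} applies to it, with minimal speed $c^*_\ep$.

Let $k(\mu)=\int_0^1\sqrt{\mu-r}$ for $\mu>\max r$. The function
\[
k(\mu)-\mu k'(\mu)=\int_0^1\frac{\mu-2r}{2\sqrt{\mu-r}}
\]
is strictly increasing and tends to $+\infty$ as $\mu\to\infty$. Since $r$ is smooth, it tends to $-\infty$ as $\mu\downarrow\max r$. Its unique zero is $E$. We put
\[
P(x)=\int_0^x\sqrt{E-r},\qquad\lambda=k(E),
\]
so that $P(x+1)=P(x)+\lambda$ and $E=\lambda c_{\rm lin}$. Since $H(x,P')=E$, every admissible path satisfies, almost everywhere,
\begin{equation}\label{gain}
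(P(\gamma)-h)'\le E\ \text{ on }\{h>0\},\qquad(P(\gamma)-h)'\le c(\gamma)\sqrt{E-r(\gamma)}\ \text{ on }\{h=0\}.
\end{equation}
In particular, $c_\infty<\infty$.

There are two basic loops. The first has $h=0$ and $\gamma'=c(\gamma)$, and its speed is $c_{\rm geo}$. For the second, let
\begin{equation}\label{char}
\gamma'=2\sqrt{E-r(\gamma)} .
\end{equation}
Then $L=E-2r(\gamma)=(\Psi(\gamma))'$. By \eqref{Lneg}, the choice $h=\Psi(\gamma)-\min\Psi$ gives a loop. It crosses one period in time $k'(E)=1/c_{\rm lin}$. Hence $c_\infty\ge\max\{c_{\rm lin},c_{\rm geo}\}$.

\begin{lemma}\label{lem:gain}
There is $C$ such that every admissible path on any interval $[0,T]$ satisfies
\[
P(\gamma(T))-h(T)\le P(\gamma(0))-h(0)+\lambda c_\infty T+C .
\]
\end{lemma}

\begin{proof}
On intervals where $h>0$, we use \eqref{gain} and $E\le\lambda c_\infty$. It remains to treat the interval between the first and last zeros $t_1\le t_2$ of $h$, and we may assume that $\gamma(t_2)>\gamma(t_1)$. Prolong this piece with $h=0$ and $\gamma'=\min c$ until the displacement is an integer. This takes time less than $1/\min c$ and produces a loop. So $\gamma(t_2)-\gamma(t_1)\le c_\infty(t_2-t_1+1/\min c)$. Since $P(x)-\lambda x$ is bounded, the lemma follows.
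\end{proof}

\subsection{Proof of Theorem \ref{th:slow}}

\begin{proof}[Proof of Theorem \ref{th:slow}]
\textbf{Step 1:} We show that $\liminf c_\ep^*\ge c_\infty$. Take a loop with duration $T_0$ and displacement $n_0$, and let $0<c'<n_0/T_0$. After an integer translation, $\gamma(0)\le0$.

Let $w^\ep(0,\cdot)=g$, so that $I_0=0$ on $(-\infty,0]$. Repeating the loop $j$ times and using Theorem \ref{th:formula}, we get $I(jT_0,\gamma(0)+jn_0)\le h(0)$. By \eqref{cone}, $\cT(x)\le xT_0/n_0+C$ for $x\ge0$. So for a large integer $n$ and $T=n/c'$, we have $\cT<T$ on $[n-1,n]$.

For small $\ep$, Theorem \ref{th:main} gives $w^\ep(T,\cdot)\ge\frac12$ on $[n-1,n]$. By comparison, $w^\ep(t,x-1)\ge w^\ep(t,x)$. Hence $w^\ep(T,x)\ge g(x-n)$ for all $x$, and by iteration $w^\ep(jT,x)\ge g(x-jn)$. Since $g$ lies below a front of speed $c^*_\ep$, we obtain $c_\ep^*\ge c'$.

\medskip\noindent\textbf{Step 2:} We show that $\limsup c_\ep^*\le c_\infty$. Let $c'>c_\infty$, and take $\eta\in(0,1)$ with $E+\eta<\lambda c'$. Let $n$ be a large integer and $T=n/c'$. We take $w^\ep(0,\cdot)=e^{-P_+/\ep}$ and claim that, for small $\ep$,
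\begin{equation}\label{onestep}
I^\ep(T,x)\ge P(x-n)\qquad\text{for all }x\in\R .
\end{equation}
This is trivial for $x\le n$. By Theorem \ref{th:formula} and Lemma \ref{lem:gain},
\[
I(T,x)\ge P(x)-\lambda c_\infty T-C\ge P(x-n)+1
\]
if $n$ is large. So \eqref{onestep} holds on any given bounded interval when $\ep$ is small.

It remains to treat large $x$. Choose $C_1$ so that $e^{-(jP-C_1t)/\ep}$, for $j=1,2$ and $\ep\le1$, are super-solutions of
\[
\ep w_t=\ep^2w_{xx}+\Big(1+\sup\frac fw\Big)w .
\]
The case $j=1$ gives $w^\ep\le e^{-1/\ep}$ in $D=\{0\le t\le T,\ P(x)\ge C_1T+1\}$. Thus $f(x,w^\ep)\le(r+\eta/2)w^\ep$ in $D$ for small $\ep$. The function
\[
e^{-(P-(E+\eta)t)/\ep}+e^{-(2P-2C_1T-2-C_1t)/\ep}
\]
is a super-solution of $\ep w_t=\ep^2w_{xx}+(r+\eta/2)w$ for small $\ep$. It dominates $w^\ep$ on the parabolic boundary of $D$, and hence in $D$. If $n$ is large, then $(E+\eta)T+1\le\lambda n$. So at $t=T$ and for $P(x)\ge3C_1T+3$, each of the two terms is at most $e^{-(P(x-n)+1)/\ep}$. This proves \eqref{onestep}.

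By \eqref{onestep}, $w^\ep(T,x)\le w^\ep(0,x-n)$, and therefore $w^\ep(jT,x)\le w^\ep(0,x-jn)$ for all $j$. Since $w^\ep(0,\cdot)\ge g$, Proposition \ref{prop:known}(2) gives $c_\ep^*\le c'$.

\medskip\noindent\textbf{Step 3:} We prove (1)--(3). Under the assumption of (1), both bounds in \eqref{gain} are at most $E$. Integrating over a loop gives $\lambda n\le ET$, so $c_\infty\le c_{\rm lin}$. The assumption holds for pulled fronts because
\begin{equation}\label{amgm}
2\sqrt r\le E/\sqrt{E-r},\quad\text{with equality only if }E=2r .
\end{equation}

For (2), let $Q(x)=\mu\int_0^xc^{-1}$. The assumption says that $H(x,Q')\le\mu$. Hence $(Q(\gamma)-h)'\le\mu$ along every admissible path. Integrating over a loop gives $n/T\le c_{\rm geo}$.

For (3), let $x_0$ be a global minimum point of $\Psi$ with $c(x_0)>2\sqrt{r(x_0)}$. Since $\Psi'(x_0)=0$, we have $E=2r(x_0)$. Hence $c>2\sqrt{E-r}$ on some interval $[x_0,x_1]$ with $x_0<x_1<x_0+1$. Travel from $x_0$ to $x_1$ with $h=0$ and $\gamma'=c(\gamma)$. Then follow \eqref{char} up to $x_0+1$, with
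\[
h=\Psi(\gamma)-\min_{[x_1,\gamma]}\Psi .
\]
This is the reflection \eqref{refl}, so the path is admissible. It ends with $h=0$, because $x_0+1$ minimizes $\Psi$. We obtain a loop that is faster than \eqref{char} on $[x_0,x_1]$ and equally fast elsewhere. Therefore $c_\infty>c_{\rm lin}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HR}]
Here $c(x)=m(\alpha)\sqrt{r(x)}$, where $m(\alpha)$ is the speed in \eqref{HR}, while $c_{\rm lin}$ does not depend on $\alpha$. Theorem \ref{th:slow}(1) gives $c_\infty=c_{\rm lin}$ for $\alpha\le2$, and Theorem \ref{th:slow}(3) gives $c_\infty>c_{\rm lin}$ for $\alpha>2$. Since $r$ is not constant, \eqref{amgm} yields
\[
\frac1{c_{\rm lin}}=\int_0^1\frac{\sqrt{E-r}}E<\int_0^1\frac1{2\sqrt r}.
\]
So $c_{\rm lin}>c_{\rm geo}$ at $\alpha=2$, and by continuity for $\alpha$ close to $2$. Finally, for large $\alpha$ we have $\min c\ge2\sqrt{\max r}$, and Theorem \ref{th:slow}(2) applies with $\mu=2\max r$.
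\end{proof}

\end{document}
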